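\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=false,breaklinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\lat}{\mathbb{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\el}{e^{\mathrm{left}}}
\newcommand{\er}{e^{\mathrm{right}}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{A short proof that square tilings converge\\ to the Riemann map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Georgakopoulos \& Panagiotis proved that the square tilings of Brooks et al.,
applied to finer and finer lattice approximations of a Jordan domain, converge
in $C^\infty$ to a conformal map onto a rectangle. We give a short elementary
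proof, based on Pythagoras' theorem and one length--area inequality.
\end{abstract}

\section{Introduction}

In 1940 Brooks, Smith, Stone \& Tutte \cite{BSST} showed how to turn an
electrical current in a plane graph into a tiling of a rectangle by squares,
with one square for each edge. Like a circle packing, such a tiling is a
discrete counterpart of a conformal map. Circle packings were shown to
approximate the Riemann map by Rodin \& Sullivan \cite{RS}, confirming a
conjecture of Thurston, and He \& Schramm \cite{HS} strengthened the
convergence to $C^\infty$. The corresponding theorem for square tilings is due
to Georgakopoulos \& Panagiotis, and the purpose of this paper is to simplify
its proof. Write $\lat$ for the square lattice.

\begin{theorem}[\cite{GP}]\label{informal}
Let $\Omega$ be a Jordan domain with four marked boundary points. The
interpolated square tiling maps $s_n$ of $\Omega\cap 2^{-n}\cdot\lat$ converge in
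$C^\infty(\Omega)$ to the conformal map $f$ of $\Omega$ onto a rectangle of
height $1$ that sends the marked points to the corners.
\end{theorem}

The precise statement is Theorem~\ref{main}. No regularity of $\partial\Omega$
is assumed; it may even have positive area.

The proof in \cite{GP} extracts a subsequential limit of $(s_n)$, shows that it
is holomorphic, finds its boundary values using Brownian motion, proves that it
is injective, and treats the four corners separately. Binder \& Pechersky
\cite{BP} obtained locally uniform convergence in a much wider setting, that of
orthodiagonal approximations of simply connected domains. They prove modulus of
continuity estimates for the discrete maps, and then also identify a
subsequential limit by its boundary behaviour. Albin, Lind \& Poggi-Corradini
\cite{ALP} proved convergence of the voltage and of the effective resistance on
orthodiagonal maps when $\Omega$ is bounded by analytic arcs, so that $f$ can
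be continued across them by reflection.

Our proof has no unknown limit to identify, and needs no pointwise estimate for
$s_n$ near the boundary. It rests on the following remark. The electrical
current is both the gradient of a potential and a flow. If the gradient of
\emph{some} potential with the right boundary values is close to \emph{some}
flow, then by Pythagoras' theorem both are close to the current. Writing
$f=u+iv$, we obtain such a potential by sampling $v$ at the vertices, and such
a flow by taking differences of $u$ across the edges. Away from
$\partial\Omega$ they nearly agree, by the Cauchy--Riemann equations. Near
$\partial\Omega$ both have little energy, because $f$ maps a thin boundary
layer onto a set of small area. So the current converges in energy to the
gradient of $v$, and the rest is interior regularity.

\medskip
The use of Pythagoras' theorem in this way is the hypercircle method of Prager
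\& Synge \cite{PS}. The closest earlier argument is that of Gurel-Gurevich,
Jerison \& Nachmias \cite[Section~5]{GJN}, who compare the samples of a
harmonic function and of its conjugate in order to bound the energy of the
error in the Dirichlet problem; their work is adapted to analytic
quadrilaterals in \cite{ALP}. What we add is a way of sampling $u$ that gives an
exact flow in an arbitrary Jordan domain (Lemma~\ref{admissible}), and the
observation that the classical length--area method \cite{Ahl,Pom} controls
these samples right up to the boundary (Lemma~\ref{lengtharea}). The interior
estimates follow Courant, Friedrichs \& Lewy \cite{CFL} and Brandt
\cite{Brandt}. We prove all of these ingredients below. The only results we
quote are those that define $f$ and the tiling.

\section{Preliminaries}

\subsection{Graph theoretic definitions}

Throughout, $\delta:=2^{-n}$ and $\lat_n:=\delta\cdot\lat$. A \emph{cell} is a
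closed square of side length $\delta$ bounded by four edges of $\lat_n$. A
directed edge $e$ goes from $e^-$ to $e^+$, and the cells on its two sides are
denoted by $\el$ and $\er$.

A real function $\theta$ on the directed edges of a finite graph is
\emph{antisymmetric} if it changes sign when an edge is reversed. An example is
the \emph{gradient} $dg(e):=g(e^+)-g(e^-)$ of a function $g$ on the vertices.
For antisymmetric functions we let
$\langle\theta,\psi\rangle:=\sum_e\theta(e)\psi(e)$, where each edge is counted
in one direction only, and $\norm{\theta}^2:=\langle\theta,\theta\rangle$.
Collecting the terms at each vertex gives
\begin{equation}\label{parts}
\langle dg,\theta\rangle=-\sum_z g(z)\sum_{e:\,e^-=z}\theta(e).
\end{equation}
We say that $\theta$ satisfies the \emph{node law} at $z$ if the inner sum
vanishes, and that $g$ is \emph{harmonic} at $z$ if $dg$ satisfies the node law
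there.

\subsection{Complex analytic definitions}\label{complex}

Fix a Jordan domain $\Omega$, which we may assume contains the origin, and
distinct points $x_1,x_2,x_3,x_4\in\partial\Omega$ in clockwise order. They cut
$\partial\Omega$ into closed arcs $T$, $R$, $B$, $L$, in clockwise order, with
$T$ running from $x_1$ to $x_2$. By the theorems of Riemann and Carath\'eodory,
there is a unique $M>0$ and a unique homeomorphism
\[
f=u+iv:\overline\Omega\to[0,M]\times[0,1]
\]
that is conformal in $\Omega$ and maps $T,R,B,L$ onto the top, right, bottom and
left side, respectively. The extremal length between $T$ and $B$ equals $1/M$.
See \cite{Ahl,Pom} for these facts.

We will use the finite measure $\mu(X):=\area f(X\cap\Omega)$ on $\C$, which
has density $|f'|^2$ in $\Omega$ and total mass $M$. The open disk with centre
$z$ and radius $r$ is denoted by $D(z,r)$.

\subsection{Discrete derivatives}

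For a function $w$ on vertices of $\lat_n$, let
\[
\partial_xw(z):=\frac{w(z+\delta)-w(z)}{\delta},\qquad
\partial_yw(z):=\frac{w(z+i\delta)-w(z)}{\delta}.
\]
Iterating these operators gives the \emph{discrete derivatives} of $w$; the one
of order $0$ is $w$ itself. As in \cite{GP}, a sequence $(w_n)$, with $w_n$
defined on $\lat_n$, \emph{converges in $C^\infty(\Omega)$} to a smooth function
if each discrete derivative of $w_n$ converges to the corresponding partial
derivative of that function, uniformly on compact subsets of $\Omega$. By
Taylor's theorem, the restrictions of a smooth function to the lattices
$\lat_n$ converge to it in this sense.

\section{Construction of the tiling}

We recall the definitions of \cite{GP}. The vertices and edges of $\lat_n$ that
are contained in $\Omega$ form a graph, and $\Omega_n$ denotes its component
containing the origin. Let $T_n$ (resp.\ $B_n$) be the set of vertices of
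$\Omega_n$ incident with an edge of $\lat_n$ that meets $T$ (resp.\ $B$). We
always take $n$ large; in particular, $T_n$ and $B_n$ are then disjoint and
non-empty. Identifying $T_n$ to a vertex $t_n$ and $B_n$ to a vertex $b_n$, and
keeping all edges, we obtain a graph $G_n$. The identifications can be carried
out through the exterior of $\Omega$, so that $G_n$ is a plane graph with $t_n$
and $b_n$ on its outer face. An auxiliary arc from $t_n$ to $b_n$ splits this
face into a left face $l_n$ and a right face $r_n$.

If $K\subset\Omega$ is compact and $n$ is large, then every cell meeting $K$ is
a face of $G_n$ with no corner in $T_n\cup B_n$. (To see this, enlarge $K$ to a
connected compact set containing the origin.)

\subsection{The tiling}

Norms and inner products will always be taken over the edges of $\Omega_n$. A
\emph{potential} is a real function on the vertices of $\Omega_n$ that equals
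$1$ on $T_n$ and $0$ on $B_n$. A \emph{flow} is an antisymmetric function on
the directed edges of $\Omega_n$ that satisfies the node law at every vertex
outside $T_n\cup B_n$.

The \emph{voltage} $h_n$ is the unique potential whose gradient is a flow.
Equivalently, $h_n(z)$ is the probability that random walk on $G_n$ from $z$
reaches $t_n$ before $b_n$. Let $I_n$ be the total current between $b_n$ and
$t_n$, so that $1/I_n$ is the effective resistance. By the node law there is a
unique function $h'_n$ on the faces with $h'_n(l_n)=0$ and
\begin{equation}\label{CR}
h'_n(\text{face to the right of }e)-h'_n(\text{face to the left of }e)=dh_n(e)
\end{equation}
for every directed edge $e$ of $G_n$. To each edge assign the square whose
vertical extent is given by the values of $h_n$ at its ends, and whose
horizontal extent is given by the values of $h'_n$ on its two sides. The
theorem of Brooks et al.\ \cite{BSST} states that these squares tile
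$[0,I_n]\times[0,1]$. In particular,
\begin{equation}\label{range}
0\le h_n\le 1,\qquad 0\le h'_n\le I_n,\qquad I_n=\norm{dh_n}^2,
\end{equation}
where the last equality compares areas. We will use nothing about $h'_n$ other
than \eqref{CR} and \eqref{range}.

\subsection{The interpolation $s_n$}

At a vertex $z$ of $\Omega_n$, the imaginary part of $s_n(z)$ is $h_n(z)$, and
its real part is the average of $h'_n$ over the faces incident with the
corresponding vertex of $G_n$. Put $s_n=0$ at the other vertices of $\lat_n$,
and interpolate bilinearly in each cell. By \eqref{range}, all values of $s_n$
lie in $[0,I_n]\times[0,1]$.

\section{Proof of main result}

We can now give the precise form of Theorem~\ref{informal}.

\begin{theorem}\label{main}
Let $\Omega$ be a Jordan domain, let $x_1,x_2,x_3,x_4\in\partial\Omega$ be
distinct points in clockwise order, and let $1/M$ be the extremal length between
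the arcs $T$ and $B$. Then $(s_n)$ converges in $C^\infty(\Omega)$ to the
conformal map $f$ of $\Omega$ onto $(0,M)\times(0,1)$ that sends
$x_1,x_2,x_3,x_4$ to $i,\ M+i,\ M,\ 0$, respectively.
\end{theorem}

\subsection{Convergence in energy}

The main step is the following lemma, in which $dv$ is the gradient of the
restriction of $v$ to the vertices of $\Omega_n$.

\begin{lemma}\label{energy}
We have $\norm{dh_n-dv}\to0$ and $\limsup I_n\le M$.
\end{lemma}

We start with the remark made in the introduction.

\begin{lemma}\label{pythagoras}
For every potential $g$ and every flow $\theta$ we have
$\norm{dh_n-\theta}\le\norm{dg-\theta}$.
\end{lemma}
\begin{proof}
The function $g-h_n$ vanishes on $T_n\cup B_n$, and $dh_n-\theta$ satisfies the
node law everywhere else. By \eqref{parts}, $dg-dh_n$ is orthogonal to
$dh_n-\theta$. Hence
$\norm{dg-\theta}^2=\norm{dg-dh_n}^2+\norm{dh_n-\theta}^2$.
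\end{proof}

Next we make a potential and a flow out of $f$. Let
\[
\eps=\eps_n:=\max\{|f(z)-f(z')| : z,z'\in\overline\Omega,\ |z-z'|\le2\delta\}.
\]
By uniform continuity $\eps_n\to0$, so we may assume that
$\eps<\min(1,M)/4$. Truncate $u$ and $v$ by setting
\[
\tilde u:=\min\bigl(\max(u,\eps),M-\eps\bigr),\qquad
\tilde v:=\min\bigl(\max(v,\eps),1-\eps\bigr).
\]
Then $\tilde u$ is constant within distance $2\delta$ of $L$, and also within
distance $2\delta$ of $R$. Similarly, $\tilde v$ equals $\eps$ within distance
$2\delta$ of $B$, and $1-\eps$ within distance $2\delta$ of $T$.

The boundary of $\Omega$ may cut a cell into several pieces, on which $u$ takes
very different values, so we sample each piece separately. Let $z$ be a vertex
of $\Omega_n$ and $C$ a cell containing it. Among the corners of $C$ that can be
reached from $z$ along sides of $C$ belonging to $\Omega_n$, including $z$
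itself, let $p(z,C)$ be the leftmost one, choosing the lower in case of a tie.
On the vertices and the directed edges of $\Omega_n$ we define
\begin{equation}\label{samples}
g_n(z):=\frac{\tilde v(z)-\eps}{1-2\eps},\qquad
\theta_n(e):=\tilde u\bigl(p(e^-,\er)\bigr)-\tilde u\bigl(p(e^-,\el)\bigr).
\end{equation}

\begin{lemma}\label{admissible}
The function $g_n$ is a potential, and $\theta_n$ is a flow.
\end{lemma}
\begin{proof}
The first assertion holds because the vertices of $T_n$ and $B_n$ are within
distance $\delta$ of $T$ and $B$, respectively.

If an edge $e$ of $\Omega_n$ is a side of $C$, then $p(e^-,C)=p(e^+,C)$. Since
reversing $e$ exchanges $\el$ and $\er$, it follows that $\theta_n$ is
antisymmetric. Now let $z\notin T_n\cup B_n$ be a vertex of $\Omega_n$. The
expression for $\theta_n(e)$ in \eqref{samples} makes sense for all four edges
$e$ of $\lat_n$ leaving $z$. The four values add up to $0$, as each cell at $z$
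occurs once with each sign. If one of these edges $e$ is not in $\Omega_n$, then
it meets $\partial\Omega$, and so it meets $L$ or $R$, as
$z\notin T_n\cup B_n$. Both $\el$ and $\er$ then lie within distance $2\delta$ of
that arc, and the value for $e$ is $0$. Thus the values for the edges of
$\Omega_n$ leaving $z$ add up to $0$.
\end{proof}

To estimate $g_n$ and $\theta_n$ near $\partial\Omega$ we use the length--area
method.

\begin{lemma}\label{lengtharea}
Let $z\in\C$, and let $r>0$ be such that $4r$ is less than the distance from
$T$ to $B$ and the distance from $L$ to $R$. If $a$ and $b$ are joined by a path
in $\Omega\cap D(z,r)$, then $|u(a)-u(b)|^2$ and $|v(a)-v(b)|^2$ are at most
$4\pi\mu(D(z,2r))$.
\end{lemma}
\begin{proof}
Let $\phi:=f^{-1}$ and $A:=f(\Omega\cap D(z,2r))$. For every $x$ between $u(a)$
and $u(b)$, the curve $y\mapsto\phi(x+iy)$, $0\le y\le1$, meets the given path,
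and hence $D(z,r)$. It joins $B$ to $T$, so it also leaves $D(z,2r)$. Its length
inside $D(z,2r)$ is therefore at least $r$. Integrating over $x$ and applying
the Cauchy--Schwarz inequality, we get
\[
r^2|u(a)-u(b)|^2\le\Bigl(\iint_A|\phi'|\Bigr)^2
\le\area(A)\iint_A|\phi'|^2\le\mu(D(z,2r))\cdot4\pi r^2,
\]
since $\iint_A|\phi'|^2$ is the area of $\phi(A)\subset D(z,2r)$. For $v$, use
horizontal segments instead of vertical ones.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{energy}]
We claim that
\begin{equation}\label{three}
\norm{dg_n-dv}\to0,\qquad \norm{\theta_n-dv}\to0,\qquad
\limsup\norm{dv}^2\le M.
\end{equation}
Fix $\eta>0$ and a compact set $K\subset\Omega$ with
$\mu(\Omega\setminus K)<\eta$. For an edge $e$ of $\Omega_n$ with midpoint
$m_e$, let $D_e:=D(m_e,4\delta)$. Call $e$ \emph{inner} if $D_e$ meets $K$, and
\emph{outer} otherwise.

The two points at which $\tilde u$ is sampled in $\theta_n(e)$ are joined, via
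$e^-$, by a path of $\Omega_n$ contained in $\el\cup\er\subset D(m_e,2\delta)$.
The same is true of the two ends of $e$. Truncation does not increase
differences, and $1-2\eps\ge1/2$. So for large $n$, Lemma~\ref{lengtharea} with
$r=2\delta$ shows that
\[
dv(e)^2,\quad dg_n(e)^2,\quad \theta_n(e)^2\quad\text{are all at most}\quad
16\pi\mu(D_e).
\]
No point lies in more than $128$ of the disks $D_e$, whence
$\sum_{e\text{ outer}}\mu(D_e)\le128\eta$. Thus the outer edges contribute at
most $c\eta$ to the square of each norm in \eqref{three}, where $c$ is an
absolute constant.

For large $n$, the cells on both sides of every inner edge lie in a fixed
compact set $K'\subset\Omega$, on which $\tilde u=u$ and $\tilde v=v$. The
implicit constants below depend only on $f$ and $K'$. Let $e$ be inner and put
$\xi:=e^+-e^-$. Then
\[
dg_n(e)=\frac{dv(e)}{1-2\eps}=dv(e)+O(\eps\delta).
\]
All sides of $\er$ and $\el$ belong to $\Omega_n$, so the points sampled in
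$\theta_n(e)$ are the bottom left corners of these cells. The first minus the
second is $-i\xi$, and therefore
\[
\theta_n(e)=\re\bigl(-i\xi f'(m_e)\bigr)+O(\delta^2)
=\im\bigl(\xi f'(m_e)\bigr)+O(\delta^2)=dv(e)+O(\delta^2).
\]
As there are $O(\delta^{-2})$ edges, the inner ones contribute
$O(\eps^2+\delta^2)$ to $\norm{dg_n-dv}^2$ and to $\norm{\theta_n-dv}^2$.
Moreover, each inner edge is the bottom or the left side of a cell
$C\subset K'$. Since $|\nabla v|=|f'|$, the sum of $dv(e)^2$ over these two
sides is $\mu(C)+O(\delta^3)$. Hence the inner edges contribute at most
$M+O(\delta)$ to $\norm{dv}^2$. Letting $n\to\infty$ and then $\eta\to0$ proves
\eqref{three}.

By Lemmas~\ref{pythagoras} and~\ref{admissible} we now have
\[
\norm{dh_n-dv}\le\norm{dh_n-\theta_n}+\norm{\theta_n-dv}
\le\norm{dg_n-\theta_n}+\norm{\theta_n-dv}\to0.
\]
Finally, $\limsup I_n=\limsup\norm{dh_n}^2\le M$ by \eqref{range} and
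\eqref{three}.
\end{proof}

\subsection{Convergence of the derivatives}

From now on we only work on compact subsets of $\Omega$. The next estimate is
well known (see \cite{Brandt}); we include the usual proof by reflection.

\begin{lemma}\label{gradient}
Let $N\ge2$, and let $w$ be a real function on the vertices of $\lat$ in
$[-N,N]^2$ that is harmonic at those in the interior. Then
$|w(1,0)-w(0,0)|\le4\max|w|/N$.
\end{lemma}
\begin{proof}
We may assume that $\max|w|=1$. On $[0,N]\times[-N,N]$ define
$a(x,y):=|w(x,y)-w(1-x,y)|$ for $x\ge1$, and $a(0,y):=0$. At each interior
vertex, $a$ is at most the average of its neighbours. For $x\ge2$ this is the
triangle inequality, and for $x=1$ the harmonicity of $w$ at $(0,y)$ and $(1,y)$
gives $5a(1,y)\le a(2,y)+a(1,y+1)+a(1,y-1)$. The function
$q(x,y):=2\bigl(y^2+x(2N-x)\bigr)/N^2$ is harmonic on $\lat$, and $q\ge a$ on
the boundary of the rectangle. By the maximum principle,
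$a(1,0)\le q(1,0)\le4/N$.
\end{proof}

\begin{lemma}\label{derivatives}
Every discrete derivative of $h_n-v$ of order at least $1$ tends to $0$
uniformly on compact subsets of $\Omega$.
\end{lemma}
\begin{proof}
On any compact subset of $\Omega$, each discrete derivative of $h_n$ is harmonic
for large $n$, being a linear combination of translates of $h_n$. Starting from
$0\le h_n\le1$ and applying Lemma~\ref{gradient} repeatedly, in both coordinate
directions and with $N$ of order $1/\delta$, we see that each of them is bounded
on compact sets, uniformly for large $n$. The same then holds for $h_n-v$.

Let $w_n$ be a discrete derivative of $h_n-v$ of order $k\ge1$; we use induction
on $k$. Fix a compact set $K\subset\Omega$ and a small $r>0$, and let
$N:=\lfloor r/\delta\rfloor$. For a vertex $z\in K$, let $A_n(z)$ be the average
of $w_n$ over the $N^2$ vertices $z+\delta(j+ij')$ with $0\le j,j'<N$. As
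$\partial_xw_n$ and $\partial_yw_n$ are bounded near $K$, we have
$|w_n-A_n|\le cr$ on $K$ for large $n$, with $c$ independent of $r$ and $n$. So
it suffices to show that $A_n\to0$ uniformly on $K$ for each fixed $r$.

If $k=1$, then the numbers being averaged are the values of $(dh_n-dv)/\delta$
on $N^2$ distinct edges. The Cauchy--Schwarz inequality gives
$|A_n|\le\norm{dh_n-dv}/(N\delta)$, which tends to $0$ by Lemma~\ref{energy},
since $N\delta\to r$. If $k>1$, then $w_n$ is $\partial_x\hat w_n$ or
$\partial_y\hat w_n$ for a derivative $\hat w_n$ of order $k-1$. The sum
defining $A_n$ telescopes, so $|A_n|\le2\max|\hat w_n|/(N\delta)$, where the
maximum is over a compact neighbourhood of $K$. This tends to $0$ by the
induction hypothesis.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For large $n$ and all vertices $z$ in a given compact subset of $\Omega$, we have
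$\im s_n(z)=h_n(z)$, while $\re s_n(z)$ is the average of $h'_n$ over the four
cells at $z$. Hence \eqref{CR} gives
\begin{align*}
\partial_x\re s_n(z)&=\frac14\sum_{\zeta\in\{0,1,-i,1-i\}}\partial_yh_n(z+\delta\zeta),\\
\partial_y\re s_n(z)&=-\frac14\sum_{\zeta\in\{0,-1,i,-1+i\}}\partial_xh_n(z+\delta\zeta).
\end{align*}
Discrete derivatives commute with these averages. By Lemma~\ref{derivatives}
and the Cauchy--Riemann equations for $f$, every discrete derivative of $s_n$ of
order at least $1$ converges locally uniformly to the corresponding derivative
of $f$.

It remains to deal with order $0$. Let $c_n:=s_n(0)-f(0)$. The vertices in a
compact subset of $\Omega$ can be joined to the origin by lattice paths of
bounded Euclidean length that stay in a fixed compact subset of $\Omega$.
Summing the first derivatives along these paths shows that $s_n-f-c_n\to0$
locally uniformly on the vertices, and hence, by interpolation, on $\Omega$.
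Now $s_n$ takes its values in $[0,I_n]\times[0,1]$, and $\limsup I_n\le M$ by
Lemma~\ref{energy}. So for every $z\in\Omega$,
\[
-u(z)\le\liminf\re c_n\le\limsup\re c_n\le M-u(z).
\]
Since $u$ takes every value in $(0,M)$, this forces $\re c_n\to0$. The same
argument with $v$ and $1$ in place of $u$ and $M$ gives $\im c_n\to0$. Thus
$s_n\to f$ locally uniformly, and the proof is complete.
\end{proof}

The two further statements with which \cite{GP} concludes also follow at once.

\begin{corollary}
The effective resistance $1/I_n$ tends to the extremal length $1/M$ between $T$
and $B$, and the side length of the largest square in the tiling of $G_n$ tends
to $0$.
\end{corollary}
\begin{proof}
For every $z\in\Omega$ we have $\liminf I_n\ge\lim\re s_n(z)=u(z)$, so
$\liminf I_n\ge M$, and $I_n\to M$ by Lemma~\ref{energy}. The square of an edge
$e$ has side length $|dh_n(e)|\le\norm{dh_n-dv}+\eps_n$, which tends to $0$ by
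the same lemma.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ahl}
L.~V. Ahlfors.
\newblock {\em Conformal invariants: topics in geometric function theory}.
\newblock McGraw-Hill, 1973.

\bibitem{ALP}
N.~Albin, J.~Lind, and P.~Poggi-Corradini.
\newblock Convergence of the probabilistic interpretation of modulus.
\newblock arXiv:2106.11418.

\bibitem{BP}
I.~Binder and D.~Pechersky.
\newblock Orthodiagonal maps, tilings of rectangles, and their convergence to
  conformal maps.
\newblock arXiv:2407.20851.

\bibitem{Brandt}
A.~Brandt.
\newblock Estimates for difference quotients of solutions of Poisson type
  difference equations.
\newblock {\em Mathematics of Computation}, 20(96):473--499, 1966.

\bibitem{BSST}
R.~L. Brooks, C.~A.~B. Smith, A.~H. Stone, and W.~T. Tutte.
\newblock The dissection of rectangles into squares.
\newblock {\em Duke Mathematical Journal}, 7(1):312--340, 1940.

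\bibitem{CFL}
R.~Courant, K.~Friedrichs, and H.~Lewy.
\newblock \"Uber die partiellen Differenzengleichungen der mathematischen Physik.
\newblock {\em Mathematische Annalen}, 100(1):32--74, 1928.

\bibitem{GP}
A.~Georgakopoulos and C.~Panagiotis.
\newblock Convergence of square tilings to the Riemann map.
\newblock arXiv:1910.06886.

\bibitem{GJN}
O.~Gurel-Gurevich, D.~C. Jerison, and A.~Nachmias.
\newblock The Dirichlet problem for orthodiagonal maps.
\newblock {\em Advances in Mathematics}, 374:107379, 2020. arXiv:1906.01613.

\bibitem{HS}
Z.-X. He and O.~Schramm.
\newblock The $C^\infty$-convergence of hexagonal disk packings to the Riemann
  map.
\newblock {\em Acta Mathematica}, 180(2):219--245, 1998.

\bibitem{Pom}
C.~Pommerenke.
\newblock {\em Boundary behaviour of conformal maps}.
\newblock Springer-Verlag, 1992.

\bibitem{PS}
W.~Prager and J.~L. Synge.
\newblock Approximations in elasticity based on the concept of function space.
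\newblock {\em Quarterly of Applied Mathematics}, 5(3):241--269, 1947.

\bibitem{RS}
B.~Rodin and D.~Sullivan.
\newblock The convergence of circle packings to the Riemann mapping.
\newblock {\em Journal of Differential Geometry}, 26(2):349--360, 1987.

\end{thebibliography}

\end{document}
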